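\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbf R}
\newcommand{\bT}{\mathbf T}
\newcommand{\bH}{\mathbf H}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\sD}{\mathscr D}
\newcommand{\eps}{\varepsilon}

\title{On the well-posedness threshold for the two-dimensional Navier--Stokes equation with rough transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
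\maketitle

\begin{abstract}
We study the Navier--Stokes system on the two-dimensional torus with transport noise driven by a rough path of finite $p$-variation, $p\ge1$. The noise vector fields are divergence-free and have H\"older--Zygmund regularity $\gamma>0$, and the $p$-variation control is of order $|t-s|^\theta$, where $\theta\in[0,1]$. We prove that the system is well-posed in the energy space if and only if $\gamma\ge p-2\theta$ and $\gamma>p-2$. In particular, the weak solutions of Hofmanov\'a, Leahy and Nilssen are unique for non-constant vector fields when $\gamma\ge p$, or when the driver is $\frac1p$-H\"older. On the other hand, for every $p\in(2,3)$ their hypotheses allow two solutions that have the same smooth initial datum and satisfy the energy inequality.

\bigskip
MSC Classification Numbers: 60L50, 60H15, 35Q30, 76D05, 35A02.
\end{abstract}

\section{Introduction}

Rough path theory \cite{Ly98} gives a pathwise meaning to equations with irregular driving signals. The unbounded rough drivers of \cite{BG17,DGHT19} made it compatible with energy methods for equations with transport noise; see \cite{HH18} and the survey \cite{HHN25}. Hofmanov\'a, Leahy and Nilssen \cite{HLN19} applied this framework to the system
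\begin{equation}\label{NS}
\partial_tu+(u\cdot\nabla)u+\nabla\mathrm p=\nu\Delta u+(\sigma_k\cdot\nabla)u\,\dot z^k,\qquad\nabla\cdot u=0,\qquad u(0)=u_0,
\end{equation}
on the torus. Here $\nu>0$, the vector fields $\sigma_1,\dots,\sigma_K$ are divergence-free, and repeated indices are summed. They assume that the $\sigma_k$ have two bounded derivatives and that $z$ lifts to a geometric rough path of finite $p$-variation, with $2\le p<3$. They construct finite-energy solutions in dimensions two and three. In dimension two they obtain uniqueness, the energy equality and stability when the $\sigma_k$ are \emph{constant}.

The same authors later proved two-dimensional well-posedness, in vorticity form, for a different perturbation that preserves circulation \cite{HLN21}. For \eqref{NS} in three dimensions, a semiflow selection is constructed in \cite{CHNR} and an equivalent notion of solution is given in \cite{LS26}. For scalar rough transport equations, uniqueness is proved in \cite{GLN26,NV26} for noise fields with $\lfloor p\rfloor+1$ bounded derivatives.

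Our aim is to determine exactly when \eqref{NS} is well-posed in two dimensions. The answer depends on $p$, on the regularity $\gamma$ of the vector fields, and on how fast the rough path is run. Let $\omega(s,t)$ be the $p$-th power of its $p$-variation on $[s,t]$, and suppose that
\[
\omega(s,t)\lesssim|t-s|^\theta .
\]
For $\theta=0$ this is no restriction, which is the setting of \cite{HLN19}. For $\theta=1$ the rough path is $\frac1p$-H\"older. We prove, for all $p\ge1$, $\theta\in[0,1]$ and $\gamma>0$, that well-posedness holds if and only if
\begin{equation}\label{threshold}
\gamma\ge p-2\theta\qquad\text{and}\qquad\gamma>p-2 .
\end{equation}
When $\gamma<p-2\theta$, two approximations of the same driver can produce different limits. Within the hypotheses of \cite{HLN19}, these limits are distinct weak solutions obeying the energy inequality. So their uniqueness theorem does not extend to all the data covered by their existence theorem, unless $p=2$.

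The exponent can be guessed as follows. A loop of $z$ of size $\lambda^{-1}$ uses up $\lambda^{-p}$ of the control and can produce a strain $\lambda^{-\gamma}$ at frequency $\lambda$. Viscosity acts on that frequency after a time $\lambda^{-2}$, during which the control can reach $\lambda^{-2\theta}$. The strain accumulated in this time is $\lambda^{p-2\theta-\gamma}$.

To prove well-posedness, we compare the solution, on time intervals of length $\lambda^{-2}$, with the inviscid linear evolution for the vector fields truncated at frequency $\lambda$. We estimate that evolution in Lagrangian coordinates, where the pressure becomes a bounded operator depending smoothly on the Jacobian. This observation goes back to Ebin and Marsden \cite{EM70}. The estimate itself is a multi-scale version of Davie's argument \cite{Da08}, in the geodesic form of Friz and Victoir \cite{FV10}. For $\theta>0$, the energy identity then follows from a variant of the Lions--Magenes lemma \cite{LM72}. The endpoint $\theta=0$, $\gamma=p$ requires an average over many frequency cut-offs.

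To prove non-uniqueness, we send a plane wave to infinite frequency before viscosity can act, and then bring it back. Mixing followed by unmixing is a known source of non-uniqueness for transport equations \cite{De03}. Alternating shears are used to this end in \cite{DEIJ22,EL23}, and to move Fourier modes in \cite{Ro25,LLT26}. We generate the shears from four fixed vector fields by small resonant loops, in the spirit of Davie's counterexamples for rough differential equations \cite{Da08}. The additional work is to handle the pressure and the viscosity at the optimal cost in $p$-variation.

Section \ref{s:frame} contains the definitions and the main results. Section \ref{s:apriori} establishes the a priori estimates and the energy identity. The main results are proved in Section \ref{s:proofs}. A standard remainder estimate is recalled in the appendix.

\section{Mathematical framework and main results}\label{s:frame}

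\subsection{Notation and definitions}

Fix $T,\nu>0$ and let $\bT^2=\bR^2/(2\pi\mathbb Z)^2$. We denote by $P$ the Leray projection and set $Q=I-P$. The Sobolev space of divergence-free fields of order $\alpha$ is $\bH^\alpha$, with norm $|\cdot|_\alpha$. The $L^2$ pairing is $(\cdot,\cdot)$, the supremum norm is $|\cdot|_\infty$, and $\cC^\gamma=B^\gamma_{\infty,\infty}$. We abbreviate $L^2([0,T];E)$ and $C([0,T];E)$ to $L^2_TE$ and $C_TE$. Put
\[
B_k=P(\sigma_k\cdot\nabla),\qquad F(u)=\nu\Delta u-P(u\cdot\nabla)u .
\]
Ladyzhenskaya's inequality gives $|F(u)|_{-1}\lesssim(1+|u|_0)|u|_1$.

We write $\delta g_{st}=g_t-g_s$ and $\delta h_{srt}=h_{st}-h_{sr}-h_{rt}$. A control is a continuous superadditive function of $s\le t$ that vanishes on the diagonal.

\subsection{Smoothing operators}

Fix a smooth radial function $\chi$, equal to $1$ on $\{|\xi|\le\frac12\}$ and supported in $\{|\xi|\le1\}$. For $\lambda\ge1$, let $f^\lambda=\chi(D/\lambda)f$, and let $S_\lambda$ be the orthogonal projection onto the frequencies $|\xi|\le\lambda$. We shall use the scaled norms
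\[
[\phi]_j=\sum_{i=1}^j\lambda^{1-i}|\phi|_i,\qquad\|\phi\|_\lambda=[\phi]_6,\qquad\|f\|_\lambda^*=\sup\{(f,\phi):\phi\in\bH^6,\ \|\phi\|_\lambda\le1\}.
\]
The norm $\|\cdot\|^*_\lambda$ is nondecreasing in $\lambda$. Moreover, $\|f\|_\lambda^*\le|f|_{-1}$ and $\|S_\lambda\phi\|_\lambda\lesssim|\phi|_1$.

\subsection{Rough paths}

A $p$-rough path $\bZ$ is a continuous path in the free nilpotent group of step $\lfloor p\rfloor$ over $\bR^K$, started at the identity, with finite $p$-variation for the Carnot--Carath\'eodory distance. Its control $\omega(s,t)$ is the $p$-th power of its $p$-variation on $[s,t]$. We identify a Lipschitz path $z$ with its canonical lift. We use the following facts. The first two are in \cite[Chapters 5 and 7--9]{FV10}, and the third is Lyons' universal limit theorem \cite{Ly98,LCL07}.
\begin{itemize}
\item[(R1)] Let $z$ be Lipschitz, $N\ge\lfloor p\rfloor$ and $s<t$. There is a Lipschitz path of length at most $C_{p,N,K}\,\omega(s,t)^{1/p}$ whose iterated integrals up to order $N$ are those of $z|_{[s,t]}$.
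\item[(R2)] Interpolating $\bZ$ by constant-speed geodesics along a partition gives the lift of a Lipschitz path. Between any two partition points its control is at most $3^{p-1}\omega$. These lifts converge uniformly to $\bZ$ as the mesh tends to zero.
\item[(R3)] Consider $\dot Y=V_k(Y)\dot z^k$ in a Banach space, where the $V_k$ are smooth and bounded with all their derivatives. The map $z\mapsto Y$ extends to $p$-rough paths. The extension is continuous, with values in the continuous paths, under uniform convergence with bounded $p$-variation.
\end{itemize}

\begin{definition}
Let $p\ge1$, $\theta\in[0,1]$ and $\gamma>0$. The set $\sD(p,\theta,\gamma)$ consists of the data $(u_0,\sigma,\bZ)$ such that $u_0\in\bH^0$, the $\sigma_k\in\cC^\gamma$ are divergence-free, and $\bZ$ is a $p$-rough path with $\omega(s,t)\le M|t-s|^\theta$ for some $M$. A datum is \emph{classical} if $\bZ$ is the lift of a Lipschitz path.

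A sequence of data \emph{converges} if $u_0^n\to u_0$ in $\bH^0$, if $\sigma^n\to\sigma$ and $\bZ^n\to\bZ$ uniformly, and if
\[
\sup_n|\sigma^n|_{\cC^\gamma}<\infty,\qquad\sup_n\sup_{s<t}\frac{\omega^n(s,t)}{|t-s|^\theta}<\infty,\qquad\lim_{r\to0}\sup_n\sup_{t-s\le r}\omega^n(s,t)=0 .
\]
\end{definition}

The last condition is automatic if $\theta>0$. Apply (R2) on uniform partitions of mesh $\eta$, and note that within a cell $I$ the interpolation has control at most $(|t-s|/\eta)^p\omega(I)$. It follows that every datum is a limit of classical data.

\subsection{Formulation of the equation}

For a classical datum, \eqref{NS} is the Navier--Stokes system with an additional bounded divergence-free drift. It has a unique solution $u\in C_T\bH^0\cap L^2_T\bH^1$ in the usual weak sense (see \cite{Te83}), which we call the \emph{classical solution}. It satisfies
\begin{equation}\label{energy}
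|u_t|_0^2+2\nu\int_0^t|\nabla u_r|_0^2\,dr=|u_0|_0^2,\qquad t\in[0,T].
\end{equation}

For $2\le p<3$ we write $\bZ=(Z,\mathbb Z)$, with $\mathbb Z^{ik}_{st}=\int_s^t\delta z^i_{sr}\,dz^k_r$ in the smooth case. The next definition is the velocity part of \cite[Definition 2.7]{HLN19}. We follow the numbering of the 2017 arXiv version.

\begin{definition}\label{def:rws}
Let $2\le p<3$ and $\sigma\in W^{2,\infty}$. A weakly continuous $u:[0,T]\to\bH^0$ that starts at $u_0$ and belongs to $L^2_T\bH^1$ is a \emph{rough weak solution} if
\[
u^\natural_{st}:=\delta u_{st}-\int_s^tF(u_r)\,dr-B_ku_sZ^k_{st}-B_kB_iu_s\mathbb Z^{ik}_{st}
\]
satisfies $|u^\natural_{st}|_{-3}\le\varpi(s,t)^{3/p}$ for some control $\varpi$ and all sufficiently short intervals $[s,t]$.
\end{definition}

By \cite[Theorem 2.13]{HLN19}, such a solution exists if $\sigma$ is twice differentiable with bounded derivatives and $\bZ$ is geometric, that is, a $p$-variation limit of smooth paths. The pressure is then determined by $u$ \cite[Section 4.1.2]{HLN19}, so we discuss only the velocity.

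\subsection{Main results}

\begin{theorem}\label{thm:well}
Let $p\ge1$, $\theta\in[0,1]$ and $\gamma>0$ satisfy \eqref{threshold}. The map that sends a classical datum to its classical solution has a unique sequentially continuous extension
\[
\Gamma:\sD(p,\theta,\gamma)\to C_T\bH^0\cap L^2_T\bH^1,
\]
where the target carries its norm topology. Every $u=\Gamma(u_0,\sigma,\bZ)$ satisfies \eqref{energy}. If $\tilde u=\Gamma(\tilde u_0,\sigma,\bZ)$, then
\begin{equation}\label{lip}
|u_t-\tilde u_t|_0^2+\nu\int_0^t|\nabla(u_r-\tilde u_r)|_0^2\,dr\le|u_0-\tilde u_0|_0^2\exp\big(C_\nu(t+|u_0|_0^2)\big).
\end{equation}
If $2\le p<3$ and $\sigma\in W^{2,\infty}$, then every rough weak solution equals $\Gamma(u_0,\sigma,\bZ)$.
\end{theorem}

For all parameters covered by the theorem, the proof also characterizes $\Gamma(u_0,\sigma,\bZ)$ intrinsically by a remainder estimate; see Definition \ref{def:pair} and Section \ref{ss:well}.

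\begin{theorem}\label{thm:ill}
If \eqref{threshold} fails, then no such extension exists for $K\ge4$. More precisely:
\begin{itemize}
\item[(i)] Let $0<\gamma<p-2\theta$ and $K=4$. There are a datum $(u_0,\sigma,\bZ)\in\sD(p,\theta,\gamma)$ with smooth $u_0\ne0$, a time $t_1\le T$, and two sequences of classical data $(u_0,\sigma,z^{n,\pm})$ converging to it, whose solutions satisfy
\[
|u^{n,\pm}_{t_1}\mp u_0|_0\le\tfrac12|u_0|_0\qquad\text{for all }n .
\]
If $2<\gamma<p<3$, then $\bZ$ is geometric and the datum has two distinct rough weak solutions. Both satisfy $|u_t|_0^2+2\nu\int_s^t|\nabla u_r|_0^2\,dr\le|u_s|_0^2$ for $s=0$ and for almost every $s$, and all $t\ge s$.
\item[(ii)] Let $\theta=1$, $\gamma=p-2>0$ and $K=2$. There is a sequence of classical data converging to a classical datum whose solutions do not converge to the solution of the limit, even in the sense of weak convergence at every time.
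\end{itemize}
\end{theorem}

Since $W^{2,\infty}\subset\cC^2$, the two theorems settle uniqueness in the setting of \cite{HLN19}.

\begin{corollary}
Let $2\le p<3$, $\gamma\ge2$ and $\theta\in[0,1]$. Rough weak solutions are unique for all $K$ and all data in $\sD(p,\theta,\gamma)$ with $\sigma\in W^{2,\infty}$ if and only if $\gamma\ge p-2\theta$. In particular, under the hypotheses of \cite[Theorem 2.13]{HLN19} in dimension two, uniqueness holds if $p=2$ or if $\bZ$ is $\frac1p$-H\"older, and it can fail for every $p\in(2,3)$.
\end{corollary}

\begin{remark}
Let $z$ be a fractional Brownian motion with Hurst index $H\in(\frac14,\frac12]$. Its dyadic piecewise linear approximations converge almost surely as $\frac1p$-H\"older rough paths for every $p>1/H$; see \cite[Chapter 15]{FV10}. Theorem \ref{thm:well} therefore gives almost sure Wong--Zakai convergence in the energy norm whenever $\gamma>1/H-2$. For Brownian motion, any $\gamma>0$ suffices. Theorem \ref{thm:ill} concerns the whole class of drivers, and we make no claim of optimality for these particular processes.
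\end{remark}

\begin{remark}
Regarded as functions independent of $x_3$, the solutions in Theorem \ref{thm:ill}(i) also give non-uniqueness on $\bT^3$. We prove no positive result in three dimensions.
\end{remark}

\section{A priori estimates of remainders}\label{s:apriori}

Assume \eqref{threshold}. Replacing $\gamma$ by $\min(\gamma,p)$ and then $\theta$ by $(p-\gamma)/2$ only enlarges the class of data. So throughout this section
\[
\gamma=p-2\theta>0,\qquad0\le\theta<1 .
\]
Constants may depend on $p,\gamma,K,T$ and on a bound $M$ for $|\sigma|_{\cC^\gamma}$ and $\omega(s,t)/|t-s|^\theta$. They do not depend on $\lambda$ unless this is indicated. Set
\[
\kappa=\tfrac12\min(\gamma,1),\qquad\beta=\frac{\kappa}{2p},\qquad
\rho_\lambda(s,t)=\begin{cases}\omega(s,t)\lambda^{2\theta},&\theta>0,\\ \omega(s,t)\log(e\lambda),&\theta=0.\end{cases}
\]
If $\theta>0$ and $t-s\le\lambda^{-2}$, then $\rho_\lambda(s,t)\le M$.

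\subsection{The linear evolution with truncated vector fields}

\begin{lemma}\label{lem:lag}
Let $z$ be Lipschitz. Let $\tau_k$ be divergence-free vector fields and $c_k$ be $n\times n$ matrix fields. Assume that all have spectrum in $\{|\xi|\le2\lambda\}$ and that $|\tau|_{\cC^\gamma}+|c|_{\cC^{\gamma-1}}\lesssim1$. Let $W=(W_1,\dots,W_n)$, with $W_i\in\bH^0$, and the flow $X$ solve
\begin{equation}\label{system}
\partial_tW=P(\tau_k\cdot\nabla W+c_kW)\dot z^k,\qquad\dot X=-\tau_k(X)\dot z^k,\quad X_s=\mathrm{id}.
\end{equation}
There is $\rho_0>0$ such that, if $\rho=\rho_\lambda(s,t)\le\rho_0$, then
\[
|X_t-\mathrm{id}|_\infty\lesssim\rho^{2\beta},\qquad|W_t\circ X_t-W_s|_0\lesssim\rho^{2\beta}|W_s|_0 .
\]
For arbitrary $\rho$ we have $|W_t|_0\le Ce^{C\rho}|W_s|_0$.
\end{lemma}

\begin{proof}
The last claim follows from the first, because $X$ preserves area and $[s,t]$ can be split into at most $1+\rho/\rho_0$ intervals on which $\rho_\lambda\le\rho_0$. Assume that $|W_s|_0=1$.

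\emph{Step 1: Lagrangian coordinates.} Let $J=\nabla X$ and $w=W\circ X$. Composition with $X$ is unitary on $L^2$ and maps $\bH^0$ onto $J\bH^0$. Hence $(Pf)\circ X=\Pi(J)(f\circ X)$, where
\[
\Pi(J)=JP(PJ^TJP+Q)^{-1}PJ^T
\]
is the orthogonal projection onto $J\bH^0$. The map $\Pi$ is analytic from a ball around the identity matrix, in the supremum norm, to the bounded operators on $L^2$. The Lie bracket of divergence-free fields is divergence-free, so $Q(\tau_k\cdot\nabla W_i)=Q(W_i\cdot\nabla\tau_k)$. Therefore
\[
\dot J=-\nabla\tau_k(X)J\,\dot z^k,\qquad\dot w=\big[\Pi(J)c_k(X)w-(I-\Pi(J))\nabla\tau_k(X)w\big]\dot z^k .
\]
With $y=(J,w)$ and $e_k=(\nabla\tau_k,c_k)$, this has the form
\begin{equation}\label{ode}
\dot X=-\tau_k(X)\dot z^k,\qquad\dot y=\Theta(y)[e_k(X)]\dot z^k,
\end{equation}
where $\Theta(y)$ is a bounded linear map. We regard \eqref{ode} as an equation for $Y=(X,y)$ in a Banach space, with the supremum norm for $X-\mathrm{id}$ and $J$, and the $L^2$ norm for $w$.

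In the arguments of $\Theta$, truncate $J$ smoothly and pointwise near the identity, and truncate $w$ smoothly outside $\{|w|_0\le2\}$. Then $\Theta$ is globally defined and bounded with all its derivatives. It suffices to estimate the truncated system, since for small $\rho_0$ the estimate shows that the truncation is never active.

\emph{Step 2: one scale.} For $\mu\ge1$, let $V^\mu$ denote the vector fields of \eqref{ode} with $(\tau,e)$ replaced by $(\tau^\mu,e^\mu)$. For $\mu\ge4\lambda$ this changes nothing. Let $\Phi^\mu_\zeta$ be the solution map of $V^\mu$ along a Lipschitz path $\zeta$. Put
\begin{gather*}
d_\mu(Y,Y')=\mu|X-X'|_\infty+|y-y'|,\qquad\mu'=2^{1/p}\mu,\\
N=\lfloor p\rfloor+1,\qquad\epsilon(\mu)=\mu^{-\gamma}\min(1,\lambda/\mu)^{N-\gamma}.
\end{gather*}
For paths $\zeta,\zeta'$ of length $O(\mu^{-1})$ we claim:
\begin{itemize}
\item[(a)] $\Phi^\mu_\zeta$ is $(1+C\mu^{-\kappa})$-Lipschitz for $d_\mu$. It moves $X$ by $O(\mu^{-1})$ and $y$ by $O(\mu^{-\kappa})$.
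\item[(b)] If $\zeta,\zeta'$ have the same iterated integrals up to order $N$, then $d_\mu(\Phi^{\mu'}_\zeta Y,\Phi^\mu_{\zeta'}Y)\lesssim\epsilon(\mu)$.
\end{itemize}
Claim (a) follows from Gronwall's lemma and the bounds
\[
|\tau^\mu|_\infty\lesssim1,\qquad|\nabla\tau^\mu|_\infty+|e^\mu|_\infty+\mu^{-1}|\nabla e^\mu|_\infty\lesssim\mu^{1-\kappa}.
\]
For (b), we have $\mu|\tau^{\mu'}-\tau^\mu|_\infty+|e^{\mu'}-e^\mu|_\infty\lesssim\mu^{1-\gamma}$, and the left side vanishes for $\mu\ge4\lambda$. So replacing $\Phi^{\mu'}_\zeta$ by $\Phi^\mu_\zeta$ costs $O(\epsilon(\mu))$.

The Taylor expansions of $\Phi^\mu_\zeta Y$ and $\Phi^\mu_{\zeta'}Y$ agree up to order $N$. Their remainders are bounded by $C\mu^{-N-1}$ times the supremum of $V^\mu_{k_1}\cdots V^\mu_{k_{N+1}}\mathrm{Id}$. Give $\nabla^i\tau^\mu$ the weight $i$ and $\nabla^ie^\mu$ the weight $i+1$. The $X$-component of this expression is a sum of products of total weight $N$. The $y$-component is a sum of products of total weight $N+1$, with bounded derivatives of $\Theta$ as coefficients.

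Let $\bar\mu=\min(\mu,\lambda)$ and $l\in\{N,N+1\}$, so that $l>\gamma$. Summing over dyadic blocks shows that a factor of weight $i\le l$ is $O(\bar\mu^{\,i(1-\gamma/l)})$. Thus a product of total weight $l$ is $O(\bar\mu^{\,l-\gamma})$. Measured in $d_\mu$, the remainders are $O(\mu^{-N}\bar\mu^{N-\gamma})=O(\epsilon(\mu))$, which proves (b).

\emph{Step 3: induction on scales.} We may replace $\omega$ by $\omega+\eta|t-s|$ and let $\eta\to0$ at the end. For each interval $I$, let $\zeta_I$ be given by (R1), and let $\Phi_I$ be the solution map of \eqref{ode} along $z|_I$. Define
\[
E(\mu)=\sup\{d_\mu(\Phi_IY,\Phi^\mu_{\zeta_I}Y):\ \omega(I)\le\mu^{-p},\ Y\text{ arbitrary}\}.
\]
On these intervals $z$ has length at most $C_{z,\eta}\mu^{-1}$. Taylor expansion then gives $E(\mu)\le C_{z,\eta,\lambda}\mu^{-N}$ for $\mu\ge4\lambda$, so $\mu^pE(\mu)\to0$ as $\mu\to\infty$.

Split $I$ into two intervals $I_1,I_2$ with $\omega(I_i)\le\omega(I)/2$. Apply (a) to $\Phi^{\mu'}_{\zeta_{I_2}}$, and apply (b) to the concatenation $\zeta_{I_1}\zeta_{I_2}$ and to $\zeta_I$. Since $d_\mu\le d_{\mu'}$, we get
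\[
E(\mu)\le(2+C\mu^{-\kappa})E(\mu')+C\epsilon(\mu).
\]
Multiply by $\mu^p$ and iterate along $\mu_j=2^{j/p}\mu$. This yields
\[
\mu^pE(\mu)\lesssim\sum_{j\ge0}\mu_j^p\epsilon(\mu_j)\lesssim\begin{cases}\lambda^{p-\gamma},&\gamma<p,\\ \log(e\lambda),&\gamma=p.\end{cases}
\]
For $\mu=\omega(s,t)^{-1/p}$ this says that $E(\mu)\lesssim\rho$. By (a), $|X_t-\mathrm{id}|_\infty+|y_t-y_s|\lesssim\rho+\omega(s,t)^{\kappa/p}\lesssim\rho^{2\beta}$.
\end{proof}

For Lipschitz $z$, let $U^\lambda_{ts}$ be the propagator from time $s$ to time $t$, in either order, of
\[
\partial_t\phi=P(\sigma_k^\lambda\cdot\nabla)\phi\,\dot z^k .
\]
It is unitary on $\bH^0$, and $U^\lambda_{tr}U^\lambda_{rs}=U^\lambda_{ts}$. In particular $(U^\lambda_{ts})^*=U^\lambda_{st}$.

\begin{lemma}\label{lem:U}
The family $U^\lambda$ extends to all data, and $U^\lambda_{ts}\phi\in\bH^1$ depends continuously on the data for smooth $\phi$. Let $\rho=\rho_\lambda(s,t)$, and let $U$ be $U^\lambda_{ts}$ or $U^\lambda_{st}$.
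\begin{itemize}
\item[(i)] The norm of $U$ is at most $Ce^{C\rho}$ for each of $|\cdot|_{\pm1}$, $\|\cdot\|_\lambda$ and $\|\cdot\|^*_\lambda$.
\item[(ii)] $|U\phi-\phi|_1\le Ce^{C\rho}\inf_\psi\big(|\phi-\psi|_1+\rho^{2\beta}|\psi|_{C^2}\big)$, the infimum being over smooth divergence-free $\psi$.
\item[(iii)] If $\lambda\le\lambda'\le L\lambda$ and $\rho'=\rho_{\lambda'}(s,t)$, then, with $C$ independent of $L$,
\[
\|(U^{\lambda'}_{ts}-U^\lambda_{ts})f\|^*_\lambda\le C_L(\rho')^\beta e^{C\rho'}\min\big(\lambda^{-2}|f|_1,\ \lambda^{-1}|f|_0,\ |f|_{-1}\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $z$ is Lipschitz. Reversing the path does not change $\omega$, so it is enough to treat forward propagators.

Let $\phi_r$ solve $\partial_r\phi=P(\tau_k\cdot\nabla)\phi\,\dot z^k$, with $\tau$ as in Lemma \ref{lem:lag}. For each $m\le6$, the collection of the $\lambda^{1-|\mathbf i|}\partial^{\mathbf i}\phi$ with $1\le|\mathbf i|\le m$ solves a system \eqref{system}. The entries of $c$ are combinations of the $\lambda^{1-|\mathbf j|}\partial^{\mathbf j}\tau$ with $|\mathbf j|\ge1$. These are bounded in $\cC^{\gamma-1}$ by Bernstein's inequality. Lemma \ref{lem:lag} and duality give (i).

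For (ii), apply Lemma \ref{lem:lag} with $W_s=\psi$ and with $W_s=\nabla\psi$, and use
\[
|W_t-W_s|_0\le|W_t\circ X_t-W_s|_0+|W_s-W_s\circ X_t|_0 .
\]
Bound $U(\phi-\psi)$ by (i). For $\rho>\rho_0$, (ii) follows directly from (i).

For (iii), by telescoping we may assume that $\lambda'\le2\lambda$. Let $\tilde\sigma=\sigma^{\lambda'}-\sigma^\lambda$ and $\Psi^{ij}_k=\Delta^{-1}(\partial_j\tilde\sigma^i_k-\partial_i\tilde\sigma_k^j)$. Then $\Psi_k$ is antisymmetric and $\partial_j\Psi_k^{ij}=\tilde\sigma_k^i$. It has spectrum in $\{\lambda/2\le|\xi|\le2\lambda\}$, and $|\lambda^2\Psi|_{\cC^{\gamma-1}}\lesssim1$.

Let $U^a$ be the propagator for $\tau=\sigma^\lambda+a\tilde\sigma$, where $a\in[0,1]$. Set $\phi_r=U^a_{rs}\phi$ and $\psi_r=U^a_{rt}\psi$. Duhamel's formula and an integration by parts give
\[
\partial_a(U^a_{ts}\phi,\psi)=\int_s^t(\tilde\sigma_k\cdot\nabla\phi_r,\psi_r)\dot z^k_r\,dr=-\int_s^t(\Psi_k^{ij}\partial_i\phi_r,\partial_j\psi_r)\dot z^k_r\,dr .
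\]
Let $\eta=(\eta_1,\eta_2)$ vanish at time $s$ and solve
\[
\partial_r\eta_j=P\big(\tau_k\cdot\nabla\eta_j-\partial_i\tau_k^j\,\eta_i+\lambda^2\Psi^{ij}_k\partial_i\phi_r\big)\dot z^k .
\]
Since $\partial_r\partial_j\psi=P(\tau_k\cdot\nabla\partial_j\psi+\partial_j\tau_k^i\,\partial_i\psi)\dot z^k$, the last integral equals $\lambda^{-2}(\eta_j(t),\partial_j\psi)$. The pair $(\nabla\phi,\eta)$ solves a system \eqref{system}, so $|\eta(t)|_0\lesssim\rho^{2\beta}e^{C\rho}|\phi|_1$. Hence $\mathcal V=U^{\lambda'}_{ts}-U^\lambda_{ts}$ and its adjoint satisfy
\[
|\mathcal V\phi|_{-1}\lesssim\lambda^{-2}\rho^{2\beta}e^{C\rho}|\phi|_1,\qquad|\mathcal V\phi|_3\lesssim\lambda^2e^{C\rho}\|\phi\|_\lambda ,
\]
the second bound being a consequence of (i). Interpolation gives $\lambda|\mathcal V\phi|_0+|\mathcal V\phi|_1\lesssim\rho^\beta e^{C\rho}\|\phi\|_\lambda$. Now (iii) follows by duality.

Finally, fix $\lambda$ and a convergent sequence of classical data. Expand $\sigma^\lambda$ in a fixed basis of the divergence-free trigonometric polynomials of degree at most $\lambda$, and absorb the coefficients into the driver. On short intervals, (R3) shows that the solutions $(X,w)$ of \eqref{ode} converge. Since $(U^\lambda_{ts}\phi,\psi)=(w_t,\psi\circ X_t)$, the propagators converge weakly. By (i), the convergence holds in $\bH^1$ for smooth $\phi$. Composing over short intervals defines $U^\lambda$ for all data, and the same argument gives continuity. The estimates pass to the limit by (R2) applied on $[s,t]$.
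\end{proof}

\subsection{The remainder}

Let $u:[0,T]\to\bH^0$ be weakly continuous with $u\in L^2_T\bH^1$, and let $F\in L^2_T\bH^{-1}$. Define
\[
D^\lambda_{st}=u_t-U^\lambda_{ts}u_s-\int_s^tU^\lambda_{tr}F_r\,dr .
\]
We have $D^\lambda_{st}=D^\lambda_{rt}+U^\lambda_{tr}D^\lambda_{sr}$. The following definition gives a meaning to $du=F\,dt+B_ku\,d\bZ^k$.

\begin{definition}\label{def:pair}
We call $(u,F)$ a \emph{transported pair} if there is $N>0$ such that the following holds for all $\lambda\ge1$, with $h=\lambda^{-2}$. If $\theta>0$,
\begin{equation}\label{Dpos}
\begin{gathered}
\sup_{t-s\le h}\|D^\lambda_{st}\|^*_\lambda\le Nh^{1/2},\qquad
\int_0^{T-h}\big(\|D^\lambda_{t,t+h}\|_\lambda^*\big)^2dt\le N^2h^2,\\
\int_0^{T-h}\|D^\lambda_{t,t+h}\|^*_\lambda\,dt\le Nh^{1+\beta(1-\theta)} .
\end{gathered}
\end{equation}
If $\theta=0$,
\begin{equation}\label{Dzero}
\sup_{t-s\le1/N}\|D^\lambda_{st}\|^*_\lambda\le N\lambda^{-\beta}.
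\end{equation}
\end{definition}

For fixed $(\sigma,\bZ)$, the transported pairs form a vector space. The next result upgrades a crude estimate, with an arbitrary constant, to the uniform estimates of the definition.

\begin{proposition}\label{prop:tel}
Suppose that there are $\delta_0,C'>0$ and a control $\tilde\omega$ such that, for all $\lambda\ge1$ and $s<t$,
\begin{equation}\label{crude}
\|D^\lambda_{st}\|^*_\lambda\le C'e^{C\rho_\lambda(s,t)}\big(\lambda^{-3}+\lambda^{-\delta_0}\tilde\omega(s,t)\big).
\end{equation}
Then $(u,F)$ is a transported pair. The constant $N$ depends on $\delta_0$, on $M$, on the modulus $r\mapsto\sup_{t-s\le r}\omega(s,t)$, and on bounds for $u$ in $L^\infty_T\bH^0\cap L^2_T\bH^1$ and for $F$ in $L^2_T\bH^{-1}$. It does not depend on $C'$ or $\tilde\omega$.
\end{proposition}

\begin{proof}
Fix $\lambda$ and $I_0=[s,t]$. Assume that $t-s\le\lambda^{-2}$ if $\theta>0$, and that $\omega(I_0)$ is small if $\theta=0$. Let $L$ be a large integer, and put $\lambda_j=L^j\lambda$ and $h_j=\lambda_j^{-2}$. Choose $x$ uniformly at random in $[0,h_1]$. For $j\ge1$, let $\cQ_j$ be the partition of $I_0$ by the points of $x+h_j\mathbb Z$, and let $\cQ_0=\{I_0\}$. These partitions are nested. For $I=[a,b]\in\cQ_j$, put
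\[
e_j(I)=D^{\lambda_{j-1}}_I-D^{\lambda_j}_I=(U^{\lambda_j}_{ba}-U^{\lambda_{j-1}}_{ba})u_a+\int_a^b(U^{\lambda_j}_{br}-U^{\lambda_{j-1}}_{br})F_r\,dr .
\]
Alternately refining the partition and raising the frequency, we obtain
\begin{equation}\label{tele}
D^\lambda_{I_0}=\sum_{j=1}^n\sum_{I\in\cQ_j}\cW_{j,I}\,e_j(I)+\sum_{I\in\cQ_n}\cW_{n,I}D_I^{\lambda_n}.
\end{equation}
Here $\cW_{j,I}$ is a product of propagators $U^{\lambda_0},\dots,U^{\lambda_{j-1}}$ over disjoint intervals, and the interval of $U^{\lambda_i}$ lies in an element of $\cQ_i$.

Let $\Lambda_j=1$ if $\theta>0$, and $\Lambda_j=\lambda_j^{C\omega(I_0)}$ if $\theta=0$. By Lemma \ref{lem:U}(i), the monotonicity of the dual norms and the superadditivity of $\omega$,
\[
\|\cW_{j,I}f\|_\lambda^*\le C_1^j\Lambda_j\|f\|^*_{\lambda_{j-1}},
\]
with $C_1$ independent of $L$. The partition $\cQ_j$ has at most $n_j=2+|I_0|/h_j$ elements. By \eqref{crude}, the last sum in \eqref{tele} is $O(C_1^n\Lambda_n^2\lambda_n^{-\min(1,\delta_0)})$. This tends to zero if $L$ is large and, for $\theta=0$, if $\omega(I_0)$ is small.

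By Lemma \ref{lem:U}(iii),
\[
\|e_j(I)\|^*_{\lambda_{j-1}}\le C_L\Lambda_j\,\rho_{\lambda_j}(I)^\beta\Big(\min\big(h_j|u_a|_1,\,h_j^{1/2}|u_a|_0\big)+\int_I|F_r|_{-1}\,dr\Big).
\]
We sum over $I$ by the Cauchy--Schwarz inequality, using
\begin{gather*}
\sum_I\rho_{\lambda_j}(I)^{2\beta}\le n_j^{1-2\beta}\rho_{\lambda_j}(I_0)^{2\beta},\qquad
\mathbb E\sum_{I:\,a\ne s}h_j^2|u_a|_1^2=h_j\int_{I_0}|u_r|_1^2\,dr,\\
\sum_I\Big(\int_I|F_r|_{-1}\,dr\Big)^2\le h_j\int_{I_0}|F_r|_{-1}^2\,dr .
\end{gather*}
Taking the expectation in \eqref{tele} and letting $n\to\infty$, we find
\[
\|D^\lambda_{st}\|_\lambda^*\le C_L\,\mathcal N_{st}\sum_{j\ge1}C_1^j\Lambda_j^2\,\lambda_j^{-1}n_j^{1/2-\beta}\rho_{\lambda_j}(I_0)^\beta ,
\]
where
\[
\mathcal N_{st}=\min(|u_s|_0,\lambda^{-1}|u_s|_1)+|u|_{L^2(s,t;\bH^1)}+|F|_{L^2(s,t;\bH^{-1})}.
\]

If $\theta=0$, then $n_j\lesssim\lambda_j^2$. For small $\omega(I_0)$ the $j$-th term is $O(C_1^j\lambda_j^{-\beta})$, and \eqref{Dzero} follows for large $L$.

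If $\theta>0$, then $n_j\le3L^{2j}$, and the $j$-th term is $O\big(\lambda^{-1}\rho_\lambda(s,t)^\beta(C_1L^{-2\beta(1-\theta)})^j\big)$. Since $\theta<1$, the series converges for large $L$, and
\[
\|D^\lambda_{st}\|^*_\lambda\lesssim\lambda^{-1}\rho_\lambda(s,t)^\beta\mathcal N_{st}.
\]
Moreover, $\int_0^{T-h}\mathcal N_{t,t+h}^2\,dt\lesssim h$, and superadditivity gives
\begin{equation}\label{sparse}
\int_0^{T-h}\rho_\lambda(t,t+h)\,dt\le h^{1-\theta}\omega(0,T).
\end{equation}
The three bounds \eqref{Dpos} follow from $\rho_\lambda\le M$ and H\"older's inequality.
\end{proof}

\begin{lemma}\label{lem:crude}
Let $F=F(u)$. A classical solution satisfies \eqref{crude} with $\delta_0=\gamma$. A rough weak solution satisfies \eqref{crude} with $\delta_0=3-p$.
\end{lemma}

\begin{proof}
Let $\bar B_k=P(\sigma_k^\lambda\cdot\nabla)$ and $\tilde B_k=\bar B_k-B_k$. Let $\phi_r$ be a smooth field evolving under $U^\lambda$. Then $(D^\lambda_{st},\phi_t)=\delta\mathcal I_{st}$, where
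\[
\mathcal I_t=(u_t,\phi_t)-\int_0^t(F_r,\phi_r)\,dr .
\]
For a classical solution, $\delta\mathcal I_{st}=\int_s^t(u_r,\tilde B_k\phi_r)\dot z_r^k\,dr$. Since $|\tilde B_k\phi|_0\lesssim\lambda^{-\gamma}|\phi|_1$, we get \eqref{crude} with $\tilde\omega=t-s$.

Now let $u$ be a rough weak solution. Constants may depend on $u$ and on $|\sigma|_{W^{2,\infty}}$. Lemma \ref{lem:urd} with $E_j=\bH^{-j}$ provides a control $\tilde\omega\ge\omega+\int|F|_{-1}$ such that, when $\tilde\omega(s,t)\le1$,
\[
|\delta u_{st}|_{-1}\lesssim\tilde\omega^{1/p},\qquad|u^\sharp_{st}|_{-2}\lesssim\tilde\omega^{2/p},\qquad|u^\natural_{st}|_{-3}\lesssim\tilde\omega^{3/p}.
\]
Here and below controls are evaluated at $(s,t)$, and $u^\sharp_{st}=\delta u_{st}-B_ku_sZ^k_{st}$.

Work on an interval $[a,b]$ with $\tilde\omega(a,b)\le\lambda^{-p}$, on which $\|\phi_r\|_\lambda\le1$. We have $[\bar B_k\psi]_j\lesssim\lambda[\psi]_{j+1}$. Apply Lemma \ref{lem:urd} to the norms $[\cdot]_{6-j}$, the operators $\bar B_k/\lambda$ and the driver $\lambda z$, first for Lipschitz approximations and then in the limit. It gives
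\[
[\delta\phi_{st}]_5\lesssim\lambda\omega^{1/p},\qquad[\phi^\sharp_{st}]_4\lesssim\lambda^2\omega^{2/p},\qquad[\phi^\natural_{st}]_3\lesssim\lambda^3\omega^{3/p}.
\]
Define
\[
f_k=(u,\tilde B_k\phi),\qquad f_{ik}=\big(u,(\tilde B_k\bar B_i-B_i\tilde B_k)\phi\big),\qquad\Xi_{st}=f_k(s)Z^k_{st}+f_{ik}(s)\mathbb Z^{ik}_{st}.
\]
Multiply the expansions of $u$ and $\phi$, and use $Z^iZ^k=\mathbb Z^{ik}+\mathbb Z^{ki}$ and $1+1/p\ge3/p$. This shows that $|\delta\mathcal I_{st}-\Xi_{st}|\le C_\lambda\tilde\omega^{3/p}$.

Since $|\nabla^i(\sigma-\sigma^\lambda)|_\infty\lesssim\lambda^{i-2}$ for $i\le2$, we have
\[
|\tilde B_k\psi|_j\lesssim\lambda^{j-2}[\psi]_{j+1}\ \ (j\le2),\qquad|(\tilde B_k\bar B_i-B_i\tilde B_k)\psi|_j\lesssim\lambda^{j-1}[\psi]_{j+2}\ \ (j\le1).
\]
It follows that $|(\delta f_{ik})_{st}|\lesssim\tilde\omega^{1/p}$ and that
\[
(\delta f_k)_{st}-f_{ik}(s)Z^i_{st}=(u^\sharp_{st},\tilde B_k\phi_s)+(u_s,\tilde B_k\phi^\sharp_{st})+(\delta u_{st},\tilde B_k\delta\phi_{st})=O(\tilde\omega^{2/p}),
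\]
uniformly in $\lambda$. By Chen's relation, $|\delta\Xi_{srt}|\lesssim\tilde\omega^{3/p}$. The sewing lemma, in the form \eqref{sew}, now gives
\[
|\delta\mathcal I_{ab}|\lesssim|\Xi_{ab}|+\tilde\omega(a,b)^{3/p}\lesssim\lambda^{-3}.
\]
A general interval splits into at most $1+\lambda^p\tilde\omega(s,t)$ intervals of this kind. Lemma \ref{lem:U}(i) then yields \eqref{crude}.
\end{proof}

\subsection{The energy identity}

\begin{proposition}\label{prop:energy}
If $(u,F)$ is a transported pair, then $u\in C_T\bH^0$ and
\[
|u_t|_0^2=|u_s|_0^2+2\int_s^t(F_r,u_r)\,dr,\qquad0\le s\le t\le T .
\]
\end{proposition}

\begin{proof}
Since $u$ is weakly continuous, strong continuity follows from continuity of $|u_t|_0$.

\emph{The case $\theta>0$.} Let $h=\lambda^{-2}$ and $S=S_\lambda$. By \eqref{sparse}, $\rho_\lambda(t,t+h)$ is bounded and tends to zero in measure as $h\to0$. By Lemma \ref{lem:U}(ii) and dominated convergence, for every $g\in L^2_T\bH^1$,
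\begin{equation}\label{strong}
U^\lambda_{t+ah,\,t+a'h}\,g_t\to g_t\quad\text{in }L^2(0,T-h;\bH^1),\text{ uniformly in }a,a'\in[0,1].
\end{equation}
Put $g^\pm_t=u_{t+h}\pm U^\lambda_{t+h,t}u_t$. Then $g^+\to2u$ and $g^-\to0$ in the same space. By unitarity,
\begin{align*}
\frac{|u_{t+h}|_0^2-|u_t|_0^2}{h}=\frac{(g^-_t,g^+_t)}{h}
&=\frac{(g^-_t,(I-S)g^+_t)}{h}+\frac{(D^\lambda_{t,t+h},Sg^+_t)}{h}\\
&\quad+\int_0^1\big(F_{t+ah},U^\lambda_{t+ah,t+h}Sg^+_t\big)\,da .
\end{align*}
The first term is at most $|g_t^-|_1|g^+_t|_1$, so it tends to zero in $L^1(dt)$. The third tends to $2(F_t,u_t)$ in $L^1(dt)$ by \eqref{strong}. For any $v\in L^\infty_T\bH^1$, the two integral bounds in \eqref{Dpos} show that the $L^1(dt)$ norm of the second term is at most
\[
CN\big(|g^+-v|_{L^2\bH^1}+h^{\beta(1-\theta)}|v|_{L^\infty\bH^1}\big).
\]
Taking $v$ close to $2u$, we see that this term also tends to zero. Thus $|u_t|_0^2=\mathcal E(t)$ for almost every $t$, where $\mathcal E$ is a primitive of $2(F,u)$.

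Fix any $t$. Weak continuity gives $|u_t|_0^2\le\mathcal E(t)$. Since $u\in L^2_T\bH^1$, we can choose $r\to t$ along times at which $|u_r|_0^2=\mathcal E(r)$ and $|r-t|^{1/2}|u_r|_1\to0$. Let $\lambda=|r-t|^{-1/2}$. The first bound in \eqref{Dpos} and Lemma \ref{lem:U}(i) give $\|u_r-U^\lambda_{rt}u_t\|^*_\lambda\lesssim\lambda^{-1}$, for either order of $r$ and $t$. Hence
\[
|u_r|_0^2=(U^\lambda_{rt}u_t,S_\lambda u_r)+O\big(\lambda^{-1}|u_r|_1+\lambda^{-2}|u_r|_1^2\big)\le|u_t|_0|u_r|_0+o(1).
\]
Therefore $\mathcal E(t)\le|u_t|_0^2$, and equality holds at every $t$.

\emph{The case $\theta=0$.} Let $\Delta_j$, $j\ge0$, be the orthogonal projection onto the frequencies with $2^j\le(1+|\xi|^2)^{1/2}<2^{j+1}$. Set
\[
\Sigma=\sum_jm_j\Delta_j,\qquad m_j=\min\big(1,(2-j/n)_+\big),\qquad\lambda=2^{5n/\beta}.
\]
Then $|\Sigma f|_1\lesssim2^{4n}\|f\|^*_\lambda$. Fix $s<t$ with $t-s\le1/N$, and fix $\eps\in(0,1]$. Partition $[s,t]$ into at most $1+Cn\,\omega(s,t)/\eps$ intervals $[a,b]$ with $\rho_\lambda(a,b)\le\eps$. On each of them, put
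\[
v_r=U^\lambda_{ar}u_r,\qquad\tilde v_r=u_a+\int_a^rU^\lambda_{ar'}F_{r'}\,dr' .
\]
By \eqref{Dzero}, $|\Sigma(v_r-\tilde v_r)|_1\lesssim2^{-n}$. Applying the chain rule to $(\tilde v,\Sigma\tilde v)$ therefore gives
\begin{equation}\label{block}
(v_b,\Sigma v_b)-(u_a,\Sigma u_a)=2\int_a^b\big(F_r,U^\lambda_{ra}\Sigma U^\lambda_{ar}u_r\big)\,dr+O(2^{-n}).
\end{equation}

Let $U=U^\lambda_{ab}$. Both $U$ and $U^*$ are bounded on $\bH^1$, so $\Delta_iU\Delta_j$ has norm $O(2^{-|i-j|})$ on $\bH^0$. Also $\Delta_i[\Sigma,U]\Delta_j=(m_i-m_j)\Delta_iU\Delta_j$. Here $|m_i-m_j|\le|i-j|/n$, and $m_i=m_j$ if $i,j\le n$. Schur's test gives
\[
|(v_b,\Sigma v_b)-(u_b,\Sigma u_b)|=|(Uu_b,[\Sigma,U]u_b)|\lesssim\frac{r_n}{n},\qquad
r_n=2^{-n/4}+\sup_r\Big|\sum_{j>n/2}\Delta_ju_r\Big|_0 .
\]
Sum \eqref{block} over the partition. Writing $a=a(r)$ for the left endpoint of the interval containing $r$, we obtain as $n\to\infty$
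\begin{equation}\label{summed}
\Big||u_t|_0^2-|u_s|_0^2-2\int_s^t\big(F_r,U^\lambda_{ra}\Sigma U^\lambda_{ar}u_r\big)\,dr\Big|\lesssim\frac{\omega(s,t)}{\eps}\,r_n+o(1).
\end{equation}

First take $\eps=1$. Since $r_n$ is bounded,
\[
\big||u_t|_0^2-|u_s|_0^2\big|\lesssim\omega(s,t)+\int_s^t|F_r|_{-1}|u_r|_1\,dr .
\]
Thus $u\in C_T\bH^0$. Its range is compact, so in fact $r_n\to0$. Moreover,
\[
|U^\lambda_{ra}\Sigma U^\lambda_{ar}u_r-u_r|_1\lesssim|(I-\Sigma)u_r|_1+|U^\lambda_{ar}u_r-u_r|_1 .
\]
In \eqref{summed}, let $n\to\infty$ and then $\eps\to0$. Lemma \ref{lem:U}(ii) and dominated convergence give the identity on $[s,t]$, and hence on all of $[0,T]$.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\subsection{Well-posedness, proof of Theorem \ref{thm:well}}\label{ss:well}

We keep the normalization of Section \ref{s:apriori}. Call $u$ a \emph{solution} if it starts at $u_0$ and $(u,F(u))$ is a transported pair. By Proposition \ref{prop:tel} and Lemma \ref{lem:crude}, classical solutions and rough weak solutions are solutions. By Proposition \ref{prop:energy}, every solution satisfies \eqref{energy}.

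\subsubsection{Uniqueness}

Let $u,\tilde u$ be solutions with the same $(\sigma,\bZ)$, and let $v=u-\tilde u$. Then $(v,F(u)-F(\tilde u))$ is a transported pair, so
\[
|v_t|_0^2+2\nu\int_0^t|\nabla v_r|_0^2\,dr=|v_0|_0^2-2\int_0^t(v_r\cdot\nabla u_r,v_r)\,dr .
\]
Ladyzhenskaya's inequality gives
\[
2|(v\cdot\nabla u,v)|\le\nu|\nabla v|_0^2+C_\nu(1+|\nabla u|_0^2)|v|_0^2 .
\]
Gronwall's lemma and \eqref{energy} yield \eqref{lip}. In particular, each datum has at most one solution.

\subsubsection{Existence and stability}

Take a convergent sequence of data. Suppose that they have solutions $u^n$ with a common constant $N$ in Definition \ref{def:pair}. For classical data this holds by \eqref{energy} and Proposition \ref{prop:tel}. For smooth $\phi$, with $U$ and $D$ those of the $n$-th datum,
\[
(\delta u^n_{st},\phi)=(D^\lambda_{st},\phi)+(u^n_s,U^\lambda_{st}\phi-\phi)+\int_s^t(F(u^n_r),U^\lambda_{rt}\phi)\,dr .
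\]
Fix $\lambda$. For small $t-s$, the first term is $O(\lambda^{-\beta})$. The other two tend to zero with $t-s$, uniformly in $n$, by Lemma \ref{lem:U}. Since $\lambda$ is arbitrary, the functions $(u^n,\phi)$ are equicontinuous.

By \eqref{energy} and the Arzel\`a--Ascoli theorem, a subsequence converges in $C_T\bH^{-1}$ and weakly in $L^2_T\bH^1$. It then converges strongly in $L^2_T\bH^0$. The limit $u$ is weakly continuous in $\bH^0$, and $F(u^n)\rightharpoonup F(u)$ in $L^2_T\bH^{-1}$. By Lemma \ref{lem:U}, $(D^\lambda_{st},\phi)$ converges for all $\lambda,s,t$ and smooth $\phi$. Lower semicontinuity and Fatou's lemma show that $u$ is a solution for the limit datum, with the same $N$. By uniqueness, the whole sequence converges.

To see that the convergence is strong, let $t_n\to t$. The pair $(u^n_{t_n},\sqrt{2\nu}\,1_{[0,t_n]}\nabla u^n)$ converges weakly to $(u_t,\sqrt{2\nu}\,1_{[0,t]}\nabla u)$. By \eqref{energy} the norms converge too. Hence $u^n\to u$ in $C_T\bH^0\cap L^2_T\bH^1$.

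Every datum is the limit of its geodesic interpolations, so it has a solution, which we call $\Gamma(u_0,\sigma,\bZ)$. Along a convergent sequence of arbitrary data, (R2) gives uniform bounds for all sufficiently fine interpolations. The solutions therefore have a common constant $N$, and the argument above shows that $\Gamma$ is continuous. The extension is unique because every datum is a limit of classical data. \qed

\subsection{Non-uniqueness, proof of Theorem \ref{thm:ill}(i)}

\subsubsection{The vector fields and the driver}

Fix $\alpha$ with $\gamma<\alpha<p-2\theta$, and let $q=\lceil6/\alpha\rceil$. Choose $\eps>0$ so small that $b=1+\eps$ satisfies
\[
b^3<\tfrac32,\qquad b^4\le1+5\eps,\qquad p-\alpha-11\eps>2\theta b^{q+5}.
\]
Then choose an integer $m\ge p$ with $\eps m/2\ge\alpha+12\eps$. For $n\ge n_0$, where $n_0$ is large, set
\[
\lambda_n=2^{\lfloor b^n\rfloor},\qquad N_n=\lambda_{n+3},\qquad\eta_n=2\pi2^{-n},\qquad l_n=\eta_n/\lambda_n,\qquad\tau_n=\lambda_{n+q+5}^{-2}.
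\]
For fixed $j$, the number $\lambda_{n+j}$ is comparable to $\lambda_n^{b^j}$. We write $A\preceq B$ if $A\le C2^{Cn}B$ with $C$ independent of $n$ and $n_0$. Any negative power of $\lambda_n$ absorbs the factor $2^{Cn}$.

Let $\varphi_n$ be smooth and $2\pi$-periodic, with $\varphi_n(x)=x^{m+1}$ on $[\eta_n,2\pi-\eta_n]$ and $|\varphi_n^{(j)}|_\infty\le C_j\eta_n^{-j}$. Put
\[
f_n(x)=\lambda_n^{-\alpha}\varphi_n(\lambda_nx),\qquad f=\sum_{n\ge n_0}f_n .
\]
Then $f\in\cC^\gamma$. With $e_1,e_2$ the coordinate vectors, we take
\[
\sigma_1=e_1,\qquad\sigma_2=e_2,\qquad\sigma_3=f(x_2)e_1,\qquad\sigma_4=f(x_1)e_2 .
\]

In the $(y,\zeta)$-plane, let $\mathsf a$ be the unit step in $y$ and $\mathsf w_0$ the unit step in $\zeta$. Define polygonal paths by $\mathsf w_{j+1}=\mathsf a\,\mathsf w_j\,\mathsf a^{-1}\mathsf w_j^{-1}$. The loop $\mathsf w_m$ is an $m$-fold commutator, so its iterated integrals of orders $1,\dots,m$ vanish. By induction,
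\begin{equation}\label{diff}
\int_{\mathsf w_m}g(x+ly)\,d\zeta=\Delta_l^mg(x),\qquad\text{where }\Delta_lg=g(\cdot+l)-g .
\end{equation}
Define $R_n$, $h_n$ and $G_n$ by
\[
R_n=\lceil\lambda_n^{\alpha+11\eps}\rceil,\qquad R_nh_n=\frac{N_{n+1}-N_{n-1}}{N_n}\cdot\frac{\lambda_n^{\alpha-1}}{(m+1)!\,\eta_n^m},\qquad G_n=R_nh_n\Delta_{l_n}^mf_n .
\]
Since $N_{n+1}/\lambda_n\lesssim\lambda_n^{5\eps}$, we have
\begin{equation}\label{sizes}
R_nh_nN_n\lambda_n^{-\alpha}\preceq\lambda_n^{5\eps},\qquad h_nN_n\preceq\lambda_n^{-6\eps}.
\end{equation}

\emph{Stage $n$} lasts a time $\tau_n$. For odd $n$, the pair $(z^2,z^3)$ runs $R_n$ times, at constant speed, through the loop $(-l_ny,h_n\zeta)$ with $(y,\zeta)\in\mathsf w_m$. The other coordinates stay fixed. For even $n$, the pair $(z^1,z^4)$ does the same.

Let $t_*=\sum_{n\ge n_0}\tau_n$ and $t_1=2t_*\le T$. Allot consecutive time slots in $[0,t_*)$ to the stages $n_0,n_0+1,\dots$, and allot their mirror images about $t_*$ to the reversed stages. The path $z^{n,+}$ performs the stages $n_0,\dots,n-1$ and their reversals in their slots, and is constant otherwise. The path $z^{n,-}$ does the same, with one addition. During the forward slot of stage $n$, it increases $z^1$ (if $n$ is odd) or $z^2$ (if $n$ is even) by $\pi/N_n$, at constant speed.

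Let $\varpi$ be the measure with density $R_j\lambda_j^{-p}/\tau_j$ on the two slots of stage $j$. By the choice of $\eps$, the masses $R_j\lambda_j^{-p}$ are summable and are $O(\tau_j^\theta)$. The $\tau_j$ decay faster than geometrically, so $\varpi([s,t])\lesssim|t-s|^\theta$.

Complete loops do not contribute to the lift of step $\lfloor p\rfloor$. Any increment of $z^{n,\pm}$ therefore reduces to at most two incomplete loops and a piece of the extra translation. Loops of stage $j$ have length $O(\lambda_j^{-1})$ and last a time $\tau_j/R_j$. So the $p$-th power of the length of each of these pieces is at most a constant times its $\varpi$-measure. Hence
\begin{equation}\label{ctrl}
\omega^{n,\pm}(s,t)\lesssim\varpi([s,t]).
\end{equation}
The lifts of $z^{n,+}$ and $z^{n,-}$ converge uniformly to the same rough path $\bZ$, which performs all the stages and their reversals. Thus both sequences converge in $\sD(p,\theta,\gamma)$.

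\subsubsection{The effect of one stage}

Let $k^\perp=(k_2,-k_1)$, $\nabla^\perp=(\partial_2,-\partial_1)$ and
\[
\phi_k=\frac{k^\perp}{|k|}e^{ik\cdot x},\qquad k^n=\begin{cases}(N_n,N_{n-1}),&n\text{ odd},\\(N_{n-1},N_n),&n\text{ even}.\end{cases}
\]
We consider an odd stage; the even stages are symmetric. We drop the index $n$ from $\lambda,N,\eta,l,h,R,G$.

For a bounded real function $g$, let $B[g]=P\,g(x_2)\partial_1$. We let it act on the complex fields in $\bH^0$ of the form $e^{iNx_1}v(x_2)$. On this space $B[g]$ is skew-adjoint with norm at most $N|g|_\infty$, and $[\partial_2,B[g]]=B[g']$.

\begin{lemma}\label{lem:wave}
For large $n$, $|e^{B[G]}\phi_{k^n}-\phi_{k^{n+1}}|_0\lesssim2^{-n/2}$.
\end{lemma}

\begin{proof}
For $r\in[0,1]$, let $S=k^n\cdot x+rNG(x_2)$. Then $(\partial_r-G\partial_1)S=0$ and $|\nabla S|\ge N$. Consider the divergence-free field
\[
v=\nabla^\perp\Big(\frac{-ie^{iS}}{|\nabla S|}\Big)=\Big(\frac{\nabla^\perp S}{|\nabla S|}+\mathsf r\Big)e^{iS},\qquad\mathsf r=-i\nabla^\perp|\nabla S|^{-1}.
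\]
It equals $\phi_{k^n}$ at $r=0$. Differentiating the unit vector gives $\partial_r(\nabla^\perp S/|\nabla S|)=\mathsf q\nabla S$ with $\mathsf q=N^2G'/|\nabla S|^3$. Hence
\[
(\partial_r-G\partial_1)v=\nabla(-i\mathsf qe^{iS})+(i\nabla\mathsf q+\partial_r\mathsf r)e^{iS}.
\]
The projection $P$ annihilates the first term. We have $|G'|_\infty\preceq N_{n+1}/N$ and $|G''|_\infty\preceq\lambda N_{n+1}/N$. Direct differentiation then gives
\[
|\mathsf r|+|\partial_r\mathsf r|+|\nabla\mathsf q|\lesssim\frac{(1+|G'|_\infty)|G''|_\infty}{N}\preceq\lambda^{2b^3\eps+1-b^3}\le\lambda^{-(3-2b^3)\eps}.
\]
By unitarity, $e^{B[G]}\phi_{k^n}$ differs from $v|_{r=1}$ in $\bH^0$ by at most a negative power of $\lambda$.

Let $x'\in[0,2\pi)$ be congruent to $\lambda x_2$ modulo $2\pi$. If $x'\in[\eta,2\pi-(m+1)\eta]$, then
\[
NG(x_2)=\frac{N_{n+1}-N_{n-1}}{\lambda}\Big(x'+\frac{m\eta}2\Big).
\]
The prefactor is an integer multiple of $2^{n+1}$. So on this set, at $r=1$, we have $e^{iS}=e^{ik^{n+1}\cdot x}$ and $\nabla S=k^{n+1}$, and thus $v=\phi_{k^{n+1}}$. The complement has measure $O(2^{-n})$, and $v$ is bounded there.
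\end{proof}

In the frame translated by the increment of $z^2$, the inviscid linear equation along one loop, with profile $g$ in place of $f$, reads
\[
\partial_tv=h\dot\zeta\,B[g(\cdot+ly)]v .
\]
Let $\cW[g]$ be its solution operator over the whole loop. The moving frame and the fixed frame agree at both ends of the loop. Put $\underline f=\sum_{j<n}f_j$ and $\bar f=\sum_{j\le n+q}f_j$.

\begin{lemma}\label{lem:loop}
In operator norm, $R\,\|\cW[\bar f]-e^{B[G]/R}\|\preceq\lambda^{-\eps}$.
\end{lemma}

\begin{proof}
Let $\cW(r)$ be the operator $\cW[\underline f]$ with $(l,h)$ replaced by $(rl,rh)$, where $r\in[0,1]$. It is a product of a fixed number of exponentials of skew-adjoint operators $\pm rhB[\underline f(\cdot+rly_i)]$, with $y_i\in\{0,\dots,m\}$. We have $|\underline f^{(j)}|_\infty\preceq\lambda_{n-1}^j$ and $l\lambda_{n-1}\lesssim\lambda^{-\eps/2}$. By \eqref{sizes}, the $j$-th derivative in $r$ of each exponent is $\preceq\lambda^{-j\eps/2}$ for $1\le j\le m+1$. Hence $\|\cW^{(m+1)}(r)\|\preceq\lambda^{-(m+1)\eps/2}$.

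The Taylor coefficient of $\cW(r)$ at $r=0$ of order $j$ is a linear combination of the iterated integrals of $\mathsf w_m$ of order $j$. It vanishes for $1\le j\le m$. By the choice of $m$,
\[
R\,\|\cW[\underline f]-I\|\preceq\lambda^{-\eps}.
\]

Next let $g=\bar f-\underline f$, so that $|g|_\infty\lesssim\lambda^{-\alpha}$. The propagators over parts of a loop are $I+O(hN)$. Duhamel's formula and \eqref{diff} give
\[
\cW[\bar f]-\cW[\underline f]=hB[\Delta_l^mg]+O(h^2N^2\lambda^{-\alpha}).
\]
For $j>n$, the step $l$ is a multiple of the period of $f_j$. Hence $h\Delta^m_lg=h\Delta^m_lf_n=G/R$. Also $e^{B[G]/R}=I+B[G]/R+O(h^2N^2\lambda^{-2\alpha})$. Finally, $Rh^2N^2\lambda^{-\alpha}\preceq\lambda^{-\eps}$ by \eqref{sizes}.
\end{proof}

\subsubsection{Comparison with the Navier--Stokes solution}

Take $u_0=\operatorname{Re}\phi_{k^{n_0}}$, whose $L^2$ norm does not depend on $n_0$. We first record a stability estimate.

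Let $u$ be a classical solution starting at $u_0$. Let $v\in L^\infty_T\bH^1$ start at $u_0$, have finitely many jumps, and solve $\partial_tv=B_kv\,\dot z^k+\mathsf e$ between them. Since $u$ has mean zero and $|u_t|_0\le|u_0|_0$, Ladyzhenskaya's inequality gives
\begin{align*}
\frac12\frac d{dt}|u-v|_0^2&=-\nu|\nabla u|_0^2+\nu(\nabla u,\nabla v)-(u\cdot\nabla v,u)-(\mathsf e,u-v)\\
&\le C|\nabla v|_0^2+|\mathsf e|_0|u-v|_0 .
\end{align*}
Therefore
\begin{equation}\label{compare}
\sup_{t\le t_1}|u_t-v_t|_0\le\sum|\text{jumps of }v|_0+\int_0^{t_1}|\mathsf e|_0\,dt+C\Big(\int_0^{t_1}|\nabla v|_0^2\,dt\Big)^{1/2}.
\end{equation}

We define $v$ on a forward stage $n$ as follows. At the start of loop number $j\in\{0,\dots,R-1\}$, reset $v$ to $\operatorname{Re}e^{jB[G]/R}\phi_{k^n}$. During the loop, let it solve the inviscid linear equation with $\bar f$ in place of $f$. At the end of the stage, reset it to $\operatorname{Re}\phi_{k^{n+1}}$. The contributions of this stage to \eqref{compare} are as follows.
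\begin{itemize}
\item By Lemmas \ref{lem:wave} and \ref{lem:loop}, the jumps add up to $O(2^{-n/2})$.
\item By \eqref{sizes} and $\alpha q\ge6$, we have $\int|\mathsf e|_0\,dt\lesssim RhN|f-\bar f|_\infty\preceq\lambda^{5\eps-\alpha q\eps}\le\lambda^{-\eps}$.
\item By the identity $[\partial_2,B[g]]=B[g']$, the gradient of $e^{jB[G]/R}\phi_{k^n}$ has norm at most $|k^n|+CN|G'|_\infty\preceq N_{n+1}$. Within one loop it grows by at most $ChN|\bar f'|_\infty\preceq\lambda_{n+q}$. So $\int|\nabla v|_0^2\,dt\preceq\tau_n\lambda_{n+q+4}^2\preceq\lambda^{-2\eps}$.
\end{itemize}

Now consider $z^{n,\pm}$. After the stages $n_0,\dots,n-1$ we have $v=\operatorname{Re}\phi_{k^n}$. In the central time window, of length $O(\tau_n)$, let $v$ solve the inviscid linear equation exactly. It is constant there for $z^{n,+}$. For $z^{n,-}$ it is translated by half a period. So it leaves the window as $\pm\operatorname{Re}\phi_{k^n}$, and the window contributes $O(\tau_nN_n^2)$ to $\int|\nabla v|_0^2\,dt$.

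On the reversed stages put $v_t=\pm v_{t_1-t}$. This produces the same errors as the forward stages, and it gives $v_{t_1}=\pm u_0$. By \eqref{compare},
\[
|u^{n,\pm}_{t_1}\mp u_0|_0\lesssim2^{-n_0/2}
\]
uniformly in $n$. For large $n_0$ this proves the first assertion of (i).

\subsubsection{Passage to the limit}

Let $2<\gamma<p<3$. The bound \eqref{ctrl} also holds, with another finite measure, for an exponent slightly smaller than $p$. By interpolation, $z^{n,\pm}\to\bZ$ in $p$-variation. So $\bZ$ is geometric.

Write $u^n$ for either of $u^{n,\pm}$. By \eqref{ctrl} and Lemma \ref{lem:urd},
\[
|\delta u^n_{st}|_{-1}^p+|u^{n,\natural}_{st}|_{-3}^{p/3}\lesssim\varpi([s,t])+\int_s^t|F(u^n_r)|_{-1}\,dr .
\]
By \eqref{energy}, the functions $|F(u^n)|_{-1}$ are bounded in $L^2(0,T)$. Along a subsequence they converge weakly to some $g$. As in Section \ref{ss:well}, we may also assume that $u^n\to u^\pm$ in $C_T\bH^{-1}\cap L^2_T\bH^0$ and weakly in $L^2_T\bH^1$. Every term in the definition of $u^{n,\natural}_{st}$ converges weakly, so
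\[
|u^{\pm,\natural}_{st}|_{-3}^{p/3}\lesssim\varpi([s,t])+\int_s^tg_r\,dr .
\]
Thus $u^+$ and $u^-$ are rough weak solutions. The energy inequalities follow from \eqref{energy}, lower semicontinuity, and strong convergence at almost every time. Finally, $|u^\pm_{t_1}\mp u_0|_0\le\frac12|u_0|_0$, so $u^+\ne u^-$. \qed

\subsection{The H\"older endpoint, proof of Theorem \ref{thm:ill}(ii)}

We use oscillating test functions, as in homogenization \cite{Ta09}. Let $(y,\zeta)$ be a $1$-periodic constant-speed parametrization of $\mathsf w_m$, where $m\ge p$. Take
\[
\sigma_1^n=e_2,\quad\sigma_2^n=n^{-\gamma}\cos(nx_2)e_1,\quad z^n_t=n^{-1}(-\pi y,\zeta)(n^pt),\quad u_0=(1,-1)\cos(x_1+x_2).
\]
As in \eqref{ctrl}, $\omega^n(s,t)\lesssim|t-s|$. So these data converge in $\sD(p,1,\gamma)$ to a classical datum with $z=0$. Its solution is $u=e^{-2\nu t}u_0$.

Suppose that $u^n_t\rightharpoonup u_t$ for every $t$. By \eqref{energy}, $u^n\to u$ strongly in $L^2_T\bH^1$. The same holds for $\tilde u^n_t=u^n_t(\cdot-z^{n,1}_te_2)$. Now $p-1-\gamma=1$, and $y$ is an integer whenever $\dot\zeta\ne0$. Therefore
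\[
\partial_t\tilde u^n=F(\tilde u^n)+nA(n^pt)\,P\big(\cos(nx_2)\partial_1\tilde u^n\big),\qquad A=\dot\zeta\cos(\pi y).
\]
By \eqref{diff}, $A$ has mean $(-2)^m$. Let $\vartheta\ge0$ be a nonzero function in $C_c^\infty(0,T)$, and let $g=\vartheta\,\partial_1u^1$, where $u^1$ is the first component of $u$. Test the equation with
\[
\phi^n=n^{-2}\nabla^\perp\big(g\sin(nx_2)\big)=n^{-1}g\cos(nx_2)e_1+O(n^{-2}).
\]
The fields $\phi^n$ and $\partial_t\phi^n$ tend to zero uniformly, and $\nabla\phi^n$ is bounded and tends to zero weakly. By the strong convergence of $\tilde u^n$, the time derivative and the term $F(\tilde u^n)$ contribute $o(1)$. The last term contributes
\[
\int_0^T\!\!\int_{\bT^2}A(n^pt)\cos^2(nx_2)\,g\,\partial_1\tilde u^{n,1}\,dx\,dt+o(1)\ \longrightarrow\ \frac{(-2)^m}2\int_0^T\!\!\int_{\bT^2}\vartheta\,|\partial_1u^1|^2\,dx\,dt\ne0 .
\]
This is a contradiction. \qed

\appendix

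\section{Sewing and remainder estimates}

We use the sewing lemma in the following form \cite{DGHT19}, \cite[Appendix B]{HLN19}. Let $a>1$, let $\varpi,\varpi'$ be controls, and let $h$ be a two-index map with values in a Banach space. Then
\begin{equation}\label{sew}
|h_{st}|\le\varpi'(s,t)^a\ \text{ and }\ |\delta h_{srt}|\le\varpi(s,t)^a\quad\Longrightarrow\quad|h_{st}|\le C_a\varpi(s,t)^a .
\end{equation}
The next estimate is a form of the a priori bound of \cite{DGHT19}; see also \cite[Section 3]{HLN19}. We include the proof to show which mapping properties it uses.

\begin{lemma}\label{lem:urd}
Let $2\le p<3$. Let $E_0,\dots,E_3$ be spaces of divergence-free fields with norms equivalent to $|a(D)b(D)^{-j}f|_0$, where $a>0$ and $b\ge1$. Let $L_k:E_j\to E_{j+1}$ have norm at most $M$ for $j=0,1,2$. Suppose that $|g_t|_{E_0}\le M$, and that $\varpi$ is a control with $\omega(s,t)+\int_s^t|F_r|_{E_1}dr\le\varpi(s,t)\le M$. Put
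\[
g^\sharp_{st}=\delta g_{st}-L_kg_sZ^k_{st},\qquad g^\natural_{st}=g^\sharp_{st}-L_kL_ig_s\mathbb Z^{ik}_{st}-\int_s^tF_r\,dr .
\]
Assume that $|g^\natural|_{E_3}\le(\varpi')^{3/p}$ for some control $\varpi'$. This holds in particular if $z$ is Lipschitz and $\partial_tg=F+L_kg\,\dot z^k$. Then
\[
|\delta g_{st}|_{E_1}\lesssim\varpi(s,t)^{1/p},\qquad|g^\sharp_{st}|_{E_2}\lesssim\varpi(s,t)^{2/p},\qquad|g^\natural_{st}|_{E_3}\lesssim\varpi(s,t)^{3/p},
\]
with constants depending only on $M$, $p$, $K$ and the constants in the equivalence of norms.
\end{lemma}

\begin{proof}
Let $\Lambda\ge1$ and $\eta=\Lambda\varpi(s,t)^{1/p}$. On the frequencies with $b>1/\eta$, use the bound on $g$ in $E_0$. On the other frequencies, use the expansion that defines $g^\natural$. For $r\in[s,t]$ this gives
\begin{equation}\label{interp}
|\delta g_{sr}|_{E_1}\lesssim\eta+\eta^{-2}|g^\natural_{sr}|_{E_3},\qquad|g^\sharp_{sr}|_{E_2}\lesssim\eta^2+\eta^{-1}|g^\natural_{sr}|_{E_3}.
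\end{equation}
By Chen's relation, $\delta g^\natural_{srt}=L_kg^\sharp_{sr}Z^k_{rt}+L_kL_i\delta g_{sr}\mathbb Z^{ik}_{rt}$. Hence
\[
|\delta g^\natural_{srt}|_{E_3}\lesssim\Lambda^{-1}\varpi'(s,t)^{3/p}+\Lambda^2\varpi(s,t)^{3/p}.
\]
For large $\Lambda$, \eqref{sew} shows that $\varpi'$ can be replaced by $\frac12\varpi'+C\varpi$. Iterating this gives the bound on $g^\natural$. The other two bounds then follow from \eqref{interp}.

In the Lipschitz case, iterating the equation gives $|g^\natural_{st}|_{E_3}\le C_z\big(|t-s|^3+|t-s|\int_s^t|F_r|_{E_1}dr\big)$. This provides the control $\varpi'$.
\end{proof}

\end{document}
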